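\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\occ}{|output|}
\newcommand{\Dec}{\textsc{Exists}}
\newcommand{\R}{\textsc{Report}}
\newcommand{\RD}{\textsc{ReportDistinct}}
\newcommand{\C}{\textsc{Count}}
\newcommand{\CD}{\textsc{CountDistinct}}
\newcommand{\Pairs}{\textsc{Pairs}}
\newcommand{\lce}{\mathsf{lce}}
\newcommand{\LPF}{\mathsf{LPF}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
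\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Internal Dictionary Matching: Optimal Reporting\\ and Linear-Space Counting of Distinct Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In internal dictionary matching, a text $T$ of length $n$ and a dictionary $\D$ of $d$ of its fragments are preprocessed for queries about the patterns that occur in a given fragment $T[i\dd j]$. We improve the best known bounds for both queries that concern \emph{distinct} patterns.

We report the distinct patterns in $\cO(1+\occ)$ time after $\cO(n+d)$-time preprocessing. Both bounds are optimal; earlier solutions took $\cO(n\log n+d)$ time to build. For counting distinct patterns, the best known data structure has size $\cO(n\log^2 n+d)$ and query time $\cO(\log n)$. We attain the optimal query time $\cO(\log n/\log\log n)$ in $\cO(n\log n+d)$ space. We also give the first data structure of size $\cO(n+d)$ with polylogarithmic query time.

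Reporting rests on a structural property of leftmost occurrences. Counting combines closed repeats with range searching and, for linear space, with function inversion.
\end{abstract}

\section{Introduction}

Dictionary matching asks for the occurrences of a set of patterns in a text. The automaton of Aho and Corasick~\cite{AC} solves it in time linear in the length of the input and the output. In the \emph{internal} setting, strings are not spelled out: each one is a fragment of a fixed text and is given by its endpoints. Longest common extension queries and internal pattern matching~\cite{IPM} are well-known examples.

Charalampopoulos, Kociumaka, Mohamed, Radoszewski, Rytter, and Wale\'n~\cite{IDM} brought the two together in the following problem. As a pattern takes constant space, dictionaries such as all squares or all palindromes of the text have linear size, although their total length may be quadratic.

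\vspace{2mm}
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textsc{Internal Dictionary Matching}\\
\textbf{Input:} A length-$n$ text $T$ and a set $\D$ of $d$ patterns, specified as fragments of $T$.\\
\textbf{Queries:}\\
$\Dec(i,j)$: Tell whether $T[i\dd j]$ contains a pattern.\\
$\R(i,j)$, $\C(i,j)$: List, respectively count, the occurrences of patterns in $T[i\dd j]$.\\
$\RD(i,j)$, $\CD(i,j)$: List, respectively count, the patterns that have at least one occurrence in $T[i\dd j]$.
\end{minipage}}
\vspace{2mm}

\begin{example}\label{ex}
Let $T=abaababaab$ and $\D=\{ab,aba,baab\}$. Within $T[2\dd 9]$, the patterns $ab$ and $aba$ occur at positions $4$ and $6$, and $baab$ occurs at position $2$. Hence $\C(2,9)=5$ and $\CD(2,9)=3$.
\end{example}

The paper~\cite{IDM} solves $\Dec$ and $\R$ optimally, answers $\RD$ and $\C$ with polylogarithmic overhead, and leaves $\CD$ open. Approximate answers and polynomial trade-offs for $\CD$ followed in~\cite{CPM20}. The best bounds so far are due to Chen, Dai, Mang, Shi, and Xu~\cite{BASS}. They answer $\C$ in the optimal time $\cO(\log n/\log\log n)$ and linear space, remove the additive logarithm from the query time of $\RD$, and give the first exact solution to $\CD$ with near-linear space and polylogarithmic time.

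\paragraph{Our results.}
We improve the bounds for $\RD$ and $\CD$; see Table~\ref{tab}. Our solution to $\RD$ is optimal in all three measures. Our first solution to $\CD$ improves on~\cite{BASS} in preprocessing time, space, and query time, and its query time is optimal for data structures of size $(n+d)\log^{\cO(1)}n$. The second one has linear size, so all five queries can now be supported in $\cO(n+d)$ space with polylogarithmic overhead. We obtain linear space and optimal time for $\CD$ \emph{simultaneously} only when $d=\Omega(n\log n)$.

\begin{table}[ht]
\centering\small
\renewcommand*{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}
\hline
Query & Reference & Preprocessing time & Space & Query time\\ \hline
 & \cite{IDM} & $\cO(n\log n+d)$ & $\cO(n+d)$ & $\cO(\log n+\occ)$\\
$\RD$ & \cite{BASS} & $\cO(n\log n+d)$ & $\cO(n+d)$ & $\cO(1+\occ)$\\
 & Thm.~\ref{thm:rd} & $\cO(n+d)$ & $\cO(n+d)$ & $\cO(1+\occ)$\\ \hline
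 & \cite{BASS} & $\cO(n\log^2 n+d\sqrt{\log n})$ & $\cO(n\log^2 n+d)$ & $\cO(\log n)$\\
$\CD$ & Thm.~\ref{thm:fast} & $\cO(n\log^{3/2} n+d\sqrt{\log n})$ & $\cO(n\log n+d)$ & $\cO(\frac{\log n}{\log\log n})$\\
 & Thm.~\ref{thm:small} & $\cO(n\log^{3} n+d\sqrt{\log n})$ exp. & $\cO(n+d)$ & $\cO(\log^8 n)$\\ \hline
\end{tabular}
\caption{Previous and new bounds. All query times are worst-case.}\label{tab}
\end{table}

\paragraph{Our techniques and a roadmap.}
In Section~\ref{sec:rd} we move the query fragment to its leftmost occurrence in $T$. (Working with one representative occurrence is also central to~\cite{BASS}.) Two global arrays then handle everything except a suffix that depends only on the right endpoint. These $n$ suffixes can be covered, each at its own scale, by blocks of total length $\cO(n)$, which is what saves the logarithmic factor. In Section~\ref{sec:count} the same move gives a short proof of the known bound for $\C$.

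In Section~\ref{sec:cd} we subtract pairs of consecutive occurrences, as is customary in colored range counting~\cite{GJS}. The pairs are grouped into the $\cO(n\log n)$ closed repeats of Kosolobov~\cite{Kos}; a similar grouping is folklore for counting distinct substrings in a range. This leads to a weighted range counting problem. To solve it in optimal time, we show that the points of large weight lie on few diagonal segments. To solve it in linear space, we do not store the points at all, and recover them by function inversion~\cite{Hel,FN}. Aronov et al.~\cite{ACDI} introduced this approach to range searching in implicit sets, and Bibbens et al.~\cite{BBM} used inversion to shrink text indexes.

\section{Preliminaries}

We follow the notation of~\cite{IDM}. The model is the word RAM with $\Theta(\log n)$-bit words, and the alphabet is linearly sortable. Patterns are non-empty and pairwise distinct. An \emph{occurrence}, without further qualification, is a fragment of $T$ that matches a pattern.

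A non-empty fragment is \emph{leftmost} if no fragment matching it starts earlier. A fragment that contains a leftmost fragment is itself leftmost. Let $\lce(a,b)$ be the length of the longest common prefix of $T[a\dd n]$ and $T[b\dd n]$, and let $\LPF[a]=\max_{b<a}\lce(b,a)$. Throughout, the maximum of an empty set is $0$. Thus $T[a\dd e]$ is leftmost if and only if $e-a+1>\LPF[a]$. The array $\LPF$ can be computed in $\cO(n)$ time~\cite{CI}.

We write $\per(Z)$ for the shortest period of $Z$. If $p$ and $q$ are periods of $Z$ and $p+q\le|Z|$, then so is $\gcd(p,q)$ (the periodicity lemma). If $p=\per(Z)$, then length-$p$ fragments of $Z$ starting at up to $p$ consecutive positions are pairwise distinct, being different rotations of a primitive string.

We use the suffix tree of $T\$$ and identify its leaves with positions. We also use the standard constant-time data structures, all constructible in linear time, for $\lce$, lowest common ancestor, level ancestor, and range minimum queries.

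\begin{theorem}[\cite{BKPR}]\label{thm:locus}
After $\cO(n)$-time preprocessing, the locus of any fragment of $T$ in the suffix tree can be found in $\cO(1)$ time.
\end{theorem}

By storing the smallest leaf below each node, we can therefore find in $\cO(1)$ time the leftmost fragment that matches a given one.

The \emph{$\D$-modified suffix tree}~\cite[Lemma 3.2]{IDM} has a root, a node for each pattern, and a leaf for each position $a$. The nodes strictly between the root and leaf $a$ are the patterns that occur at position $a$, in order of length. The tree can be built in $\cO(n+d)$ time. Answering weighted ancestor queries offline~\cite{Seeds} gives the following.

\begin{lemma}\label{lem:batch}
Given $\cO(n)$ pairs $(a,\theta)$, we can find for each of them the longest pattern of length at most $\theta$ that occurs at position $a$ (the root if there is none), and the number of such patterns, in $\cO(n+d)$ total time.
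\end{lemma}

Finally, we need three results on range searching.

\begin{theorem}[Colored range reporting~\cite{Muthu}]\label{thm:color}
An array of $N$ values from $[1\dd U]$ can be preprocessed in $\cO(N+U)$ time so that the distinct values in any subarray can be listed in $\cO(1+\occ)$ time.
\end{theorem}

\begin{theorem}[Range counting~\cite{MNV}]\label{thm:rc}
For $N$ points in 2D rank space, an $\cO(N)$-size data structure built in $\cO(N\sqrt{\log N})$ time counts the points in a query rectangle in $\cO(\log N/\log\log N)$ time.
\end{theorem}

\begin{theorem}[Range successor~\cite{BP}]\label{thm:succ}
For $N$ points in 2D rank space, an $\cO(N)$-size data structure built in $\cO(N\sqrt{\log N})$ time finds the lowest and the highest point in a query rectangle in $\cO(\sqrt{\log N})$ time.
\end{theorem}

\section{$\RD(i,j)$ queries}\label{sec:rd}

As in~\cite{IDM}, it is enough to output each pattern of $T[i\dd j]$ a constant number of times, since duplicates can be removed with temporary marks. The answer depends only on the string $T[i\dd j]$, so by Theorem~\ref{thm:locus} we may assume that \emph{$T[i\dd j]$ is leftmost}.

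Let $s(j)$ be the length of the longest suffix of $T[1\dd j]$ that is not leftmost, or $0$ if there is none. We call this suffix the \emph{repeated suffix} and denote it by $R_j=T[r\dd j]$, where $r=j-s(j)+1$. We have
\begin{equation}\label{eq:s}
s(j+1)\le s(j)+1,
\end{equation}
so all values $s(j)$ are obtained from $\LPF$ in one scan. Since $T[i\dd j]$ is leftmost, $i<r$. We deal separately with the occurrences that start in $[i\dd r-1]$ and with those inside $R_j$.

Both cases use the following extension of the solution to $\R$ in~\cite{IDM}. Given an interval $J$ of positions and a function $\theta:J\to\Z_{\ge0}$, we call an occurrence starting at $a\in J$ \emph{$\theta$-long} if its length exceeds $\theta(a)$.

\begin{lemma}\label{lem:thr}
With the $\D$-modified suffix tree available, $\cO(|J|)$ extra space suffices for the following query. Given an interval $I\subseteq J$ and a position $j$, list the $\theta$-long occurrences that start in $I$ and end at or before $j$, in $\cO(1+\occ)$ time. Any collection of such data structures with $\sum|J|=\cO(n)$ can be built in $\cO(n+d)$ time.
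\end{lemma}
\begin{proof}
For $a\in J$, we store the shortest $\theta$-long occurrence starting at $a$ and its endpoint $E[a]$, which is $\infty$ if there is none. These are found with Lemma~\ref{lem:batch} and a level ancestor query. To list the positions $a\in I$ with $E[a]\le j$, we find a minimum of $E$ on $I$, stop if it exceeds $j$, and otherwise recurse on both sides. For each listed $a$, we walk from the stored pattern towards leaf $a$ using level ancestor queries, as long as the pattern ends at or before $j$.
\end{proof}

\subsection{Occurrences starting before the repeated suffix}

Let $\pi[a]$ be the longest pattern of length at most $\LPF[a]$ that occurs at position $a$, or the root if there is none. We build the data structure of Theorem~\ref{thm:color} for $\pi$, and that of Lemma~\ref{lem:thr} for $J=[1\dd n]$ and $\theta=\LPF$.

The $\LPF$-long occurrences are exactly the leftmost ones, so no two of them match the same pattern. We list those that start in $[i\dd r-1]$ and end at or before $j$.

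For $a\in[i\dd r-1]$, the fragment $T[a\dd j]$ is leftmost, that is, $\LPF[a]<j-a+1$. Hence \emph{all} the other occurrences starting at $a$ lie within $T[i\dd j]$. Their patterns are the nodes on the path from $\pi[a]$ up to, but excluding, the root. We list the distinct values in $\pi[i\dd r-1]$ and climb from each of them, reporting patterns, until we meet the root or a node visited by an earlier climb. This takes $\cO(1+\occ)$ time.

\subsection{Occurrences inside the repeated suffix}

If $s(j)<4$, then $R_j$ contains $\cO(1)$ occurrences, and we read them off the $\D$-modified suffix tree. Otherwise, the \emph{scale} of $j$ is the power of two $K$ with $4K\le s(j)<8K$.

A \emph{$K$-block} is an interval of the form $[tK+1\dd(t+1)K]\cap[1\dd n]$. It is \emph{active} if it intersects $R_j$ for some $j$ of scale $K$. Although the blocks of all scales have total length $\Theta(n\log n)$, few of them are active.

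\begin{lemma}\label{lem:active}
The total length of the active blocks, over all scales, is $\cO(n)$.
\end{lemma}
\begin{proof}
Fix $K$. Let $j_1$ be the first position of scale $K$, and let $j_{t+1}$ be the first position of scale $K$ that is at least $j_t+K$. Suppose that this yields $q$ positions. Each position $j$ of scale $K$ satisfies $j_t\le j<j_t+K$ for some $t$, and then $R_j$ lies strictly between $j_t-8K$ and $j_t+K$. Hence at most $10q$ of the $K$-blocks are active.

Call a position $x$ \emph{charged} if $3K\le s(x)<9K$. We claim that each interval $[j_t+1\dd j_{t+1}]$ contains at least $K$ charged positions. If $s\ge3K$ on the whole interval, then its first $K$ positions are charged, by~\eqref{eq:s} and $s(j_t)<8K$. Otherwise, $s$ rises within the interval from below $3K$ to at least $4K$, so by~\eqref{eq:s} it takes every value in $[3K\dd 4K-1]$.

Thus $qK\le N_K+K$, where $N_K$ is the number of charged positions. A position is charged for at most two powers of two, so $\sum_K10(N_K+K)=\cO(n)$.
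\end{proof}

\paragraph{Data structure.}
For an active $K$-block $J=[x\dd y]$ and $a\in J$, define
\[
\first_J(a)=\max_{x\le b<a}\lce(b,a),\qquad \last_J(a)=\max_{a<b\le y}\lce(a,b).
\]
An occurrence starting in $J$ is $\first_J$-long if and only if it is the first occurrence of its pattern that starts in $J$. It is $\last_J$-long if and only if it is the last one. We store the data structure of Lemma~\ref{lem:thr} for $\first_J$, for $\last_J$, and for the constant function $2K$.

If $y+2K\le n$, we also store $p_J=\per(T[y+1\dd y+2K])$ and the smallest $x_J\in[x\dd y+1]$ such that $T[x_J\dd y+2K]$ has period $p_J$. A table with $\sum_K\lceil n/K\rceil=\cO(n)$ entries gives access to the active blocks.

\paragraph{Query.}
Let $K$ be the scale of $j$. At most nine $K$-blocks intersect $R_j=T[r\dd j]$, and all of them are active. Let $J=[x\dd y]$ be the one containing $r$, and note that $j\ge y+3K$. Put $p=p_J$ and $r'=\max(r,x_J)$. Among the occurrences that end at or before $j$, we report:
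\begin{enumerate}
\item for each block $J'\ne J$ intersecting $R_j$, the $\first_{J'}$-long ones that start in $J'$;
\item the $\last_J$-long ones that start in $[r\dd y]$;
\item the ones longer than $2K$ that start in $[r'\dd\min(r'+p-1,y)]$.
\end{enumerate}

\begin{lemma}
This procedure reports exactly the patterns that occur in $R_j$, each of them $\cO(1)$ times.
\end{lemma}
\begin{proof}
All reported occurrences lie in $R_j$. Steps 1 and 2 report a pattern at most once per block. Step 3 considers at most $p\le2K$ consecutive starting positions. The length-$p$ fragments starting there lie in $T[x_J\dd y+2K]$, whose shortest period is $p$, so they are pairwise distinct. Hence step 3 reports a pattern at most once too.

Suppose that $P$ has an occurrence in $R_j$. If it starts in a block $J'\neq J$, then the first occurrence of $P$ starting in $J'$ also lies in $R_j$, and step 1 reports it. Otherwise, let $u$ and $v$ be the first and the last position in $[r\dd y]$ at which $P$ occurs. The occurrence at $u$ lies in $R_j$. If so does the one at $v$, then step 2 reports it.

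It remains to consider the case $v+|P|-1>j$. Then $|P|>3K$ and $0<v-u<K$. The fragment $F=T[u\dd v+|P|-1]$ has period $v-u$ and contains $Z=T[y+1\dd y+2K]$. So $p\le v-u$, and the periodicity lemma applied to $Z$ shows that $p$ divides $v-u$. Since $Z$ contains a full length-$(v-u)$ period of $F$, the whole of $F$ has period $p$. Consequently $u\ge r'$, and $T[r'\dd v+|P|-1]$ has period $p$. If $u\ge r'+p$, then $P$ would occur at $u-p\ge r$, contrary to the choice of $u$. Hence step 3 reports the occurrence at $u$.
\end{proof}

\paragraph{Efficient preprocessing.}
Each position $j$ activates at most nine blocks, so the active blocks are found in $\cO(n)$ time. By Lemma~\ref{lem:active}, one $\cO(n)$-time radix sort arranges the positions of every active block $J$ in the lexicographic order of their suffixes. The maximum defining $\first_J(a)$ is attained at the nearest entry smaller than $a$, on its left or on its right, in this arrangement. These entries are found with a stack, and $\last_J$ is symmetric. The values $p_J$ and $x_J$ take $\cO(K)$ time, using the border array and a scan. By Lemmas~\ref{lem:thr} and~\ref{lem:active}, the remaining work takes $\cO(n+d)$ time. We have proved the following.

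\begin{theorem}\label{thm:rd}
There is a data structure of size $\cO(n+d)$, constructible in $\cO(n+d)$ time, that answers $\RD(i,j)$ queries in $\cO(1+\occ)$ time.
\end{theorem}

\section{$\C(i,j)$ queries}\label{sec:count}

We need the following result of Chen et al. We include a short proof that avoids their substring structure.

\begin{proposition}[\cite{BASS}]\label{prop:count}
There is a data structure of size $\cO(n+d)$, constructible in $\cO(n+d\sqrt{\log n})$ time, that answers $\C(i,j)$ queries in $\cO(\log n/\log\log n)$ time.
\end{proposition}
\begin{proof}
We may assume that $T[i\dd j]$ is leftmost. A non-leftmost occurrence cannot contain $T[i\dd j]$, so if it starts before $i$, then it ends before $j$. Hence $\C(i,j)=N_1-N_2-N_3$, where
\begin{itemize}
\item $N_1$ counts the occurrences that end at or before $j$;
\item $N_2$ counts the non-leftmost occurrences that start before $i$;
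\item $N_3$ counts the leftmost occurrences that start before $i$ and end at or before $j$.
\end{itemize}
The values $N_1$ and $N_2$ are prefix sums of arrays computed with Lemma~\ref{lem:batch}, for the reversed text and dictionary, and for the pairs $(a,\LPF[a])$, respectively. There are exactly $d$ leftmost occurrences. We map their endpoints to rank space in $\cO(n+d)$ time and obtain $N_3$ from Theorem~\ref{thm:rc}.
\end{proof}

\section{$\CD(i,j)$ queries}\label{sec:cd}

We first reduce $\CD$ to an auxiliary weighted counting problem. We then solve that problem in two ways and obtain the following theorems.

\begin{theorem}\label{thm:fast}
There is a data structure of size $\cO(n\log n+d)$, constructible in $\cO(n\log^{3/2}n+d\sqrt{\log n})$ time, that answers $\CD(i,j)$ queries in $\cO(\log n/\log\log n)$ time.
\end{theorem}

\begin{theorem}\label{thm:small}
There is a data structure of size $\cO(n+d)$, constructible in $\cO(n\log^{3}n+d\sqrt{\log n})$ expected time, that answers $\CD(i,j)$ queries in $\cO(\log^8 n)$ time. Its answers are always correct.
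\end{theorem}

The query time in Theorem~\ref{thm:fast} is optimal, for the reason given in~\cite{BASS} for $\C$. Take a text with $2N$ distinct letters, and encode each of $N$ points $(x,y)\in[1\dd N]^2$ as the pattern $T[x\dd N+y]$. Then $\CD(x,N+y)$ is a dominance counting query. Such queries need $\Omega(\log N/\log\log N)$ time in space $N\log^{\cO(1)}N$~\cite{Pat}.

\subsection{An auxiliary problem}

\begin{definition}
For positions $a<b$, let $\Lambda(a,b)$ be the set of lengths $\ell\ge1$ such that the next occurrence of the string $T[a\dd a+\ell-1]$ starts at $b$. If this set is non-empty, then $(a,b)$ is a \emph{link} with \emph{offset} $b-a$. Its \emph{weight} is the number of $\ell\in\Lambda(a,b)$ with $T[a\dd a+\ell-1]\in\D$. We write $\Pairs(x,y)$ for the total weight of the links with $x\le a<b\le y$.
\end{definition}

Observe that $\Lambda(a,b)=[\lo+1\dd\hi]$, where $\hi=\lce(a,b)$ and $\lo=\max_{a<x<b}\lce(a,x)$. Links are in bijection with the right closed repeats of~\cite{Kos}.

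The \emph{cut} of $T[i\dd j]$ is the largest $c\in[i\dd j]$ such that $T[c\dd j]$ occurs in $T[i\dd j]$ only as a suffix. We set $\C(j+1,j)=0$.

\begin{lemma}\label{lem:id}
If $c$ is the cut of $T[i\dd j]$, then
\[\CD(i,j)=\C(i,j)-\C(c+1,j)-\Pairs(i,c).\]
\end{lemma}
\begin{proof}
Let $X$ be the set of occurrences that lie in $T[i\dd j]$ and start in $[i\dd c]$, so that $|X|=\C(i,j)-\C(c+1,j)$. The fragment $T[c+1\dd j]$ is empty or has an earlier copy in $T[i\dd j]$. Hence, for each pattern occurring in $T[i\dd j]$, its first occurrence there belongs to $X$. We show that $\Pairs(i,c)$ counts the other members of $X$.

By definition, $\Pairs(i,c)$ counts the occurrences that start at some $b\in[i\dd c]$ and whose pattern also occurs at some $a\in[i\dd b-1]$, wherever they end. It suffices to show that they all end before $j$. Otherwise, such an occurrence would contain $T[c\dd j]$. The occurrence at $a$ would then contain a copy of $T[c\dd j]$ starting at $c-(b-a)\in[i\dd c-1]$, contrary to the choice of $c$.
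\end{proof}

In Example~\ref{ex}, the cut of $T[2\dd9]$ is $6$ and $\C(7,9)=0$. The only link of positive weight within $[2\dd 6]$ is $(4,6)$, and its weight is $2$. The formula gives $5-0-2=3$.

By Proposition~\ref{prop:count}, we only need to compute cuts and the values $\Pairs(x,y)$. The next lemma turns Kosolobov's proof of the $\cO(n\log n)$ bound~\cite{Kos} into random access to the links.

\begin{lemma}\label{lem:slots}
The links can be assigned injectively to \emph{slots} $0,\ldots,M-1$, where $M=\Theta(n\log n)$, so that the following holds. A data structure of size $\cO(n)$, built in $\cO(n\sqrt{\log n}+d)$ time, decides in $\cO(\sqrt{\log n})$ time whether a given slot holds a link, and if so returns the link, its values $\lo$ and $\hi$, and its weight.
\end{lemma}
\begin{proof}
At each internal node of the suffix tree, call an edge to a child with the most leaves \emph{heavy} and the other edges \emph{light}. A root-to-leaf path has at most $\log(n+1)$ light edges. The slots are the triples in $[1\dd n]\times[1\dd\lfloor\log(n+1)\rfloor]\times\{\rightarrow,\leftarrow\}$.

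A pair $a<b$ is a link if and only if the lowest common ancestor $v$ of $a$ and $b$ is not the root and no leaf in $[a+1\dd b-1]$ lies below $v$. If the path from $v$ to $a$ begins with a light edge, we assign the link to $(a,h,\rightarrow)$, where this edge is the $h$th light edge on the path from the root to $a$. Otherwise the path from $v$ to $b$ begins with a light edge, and we assign the link to the analogous slot $(b,h,\leftarrow)$.

Given a slot, a level ancestor query in the tree of heavy paths yields $v$. The only candidate for the other endpoint is the nearest position, in the given direction, among the leaves below $v$. We find it by applying Theorem~\ref{thm:succ} to the points (rank of suffix, position), and we check the assignment rule in $\cO(1)$ time.

The value $\hi$ is the string-depth of $v$. If $b>a+1$, then $\lo$ is attained at a position in $[a+1\dd b-1]$ whose suffix is lexicographically closest to $T[a\dd n]$, from below or from above. Theorem~\ref{thm:succ}, with the coordinates swapped, finds both candidates. We thus obtain the explicit ancestors of leaf $a$ at string-depths $\lo$ and $\hi$. Each explicit node stores the number of patterns that are prefixes of its path-label, computed with Lemma~\ref{lem:batch}. The weight is the difference of two such numbers.
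\end{proof}

We also use the symmetric notion. For $e<e'$, let $\Lambda'(e,e')$ be the set of lengths $\ell\ge 1$ such that the next occurrence of $T[e-\ell+1\dd e]$ \emph{ends} at $e'$. If this set is non-empty, then $(e,e')$ is a \emph{mirror link}. Mirror links correspond to the links of the reversed text. So there are $\cO(n\log n)$ of them, and each $\Lambda'(e,e')$ is an interval.

\subsection{Optimal query time}

A \emph{dominance sum} is the total weight of the points in a query quadrant. We use a weighted multiary wavelet tree, built with the packing technique of~\cite{BGKS,MNV}.

\begin{lemma}\label{lem:dom}
Consider $N=n^{\cO(1)}$ points in $[0\dd n]^2$ with non-negative integer weights bounded by $n^{\cO(1)}$. Dominance sums can be computed in $\cO(\log n/\log\log n)$ time using
\begin{enumerate}
\item[(a)] $\cO(n+N\log^2n)$ space and preprocessing time;
\item[(b)] $\cO(n+N)$ space and $\cO(n+N\sqrt{\log n})$ preprocessing time, if all weights are $\log^{\cO(1)}n$.
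\end{enumerate}
\end{lemma}
\begin{proof}
We give the points distinct ranks in each coordinate by radix sort, and translate queries with two arrays of length $\cO(n)$. Let $f=\Theta(\sqrt{\log n})$ be a power of two. Consider the trie of the $x$-ranks written in base $f$, which has height $\cO(\log n/\log\log n)$. Each node lists its points by $y$-rank. For each level, we concatenate the lists and record for each point the pair (next digit, weight).

A query descends along the digits of its $x$-bound and maintains the prefix of the current list that satisfies its $y$-bound. At a node with query digit $g$, it needs the number of entries in this prefix with digit $g$, and the total weight of those with a smaller digit. Each quantity is a difference of two prefix values of the level's sequence. There are $2f$ kinds of prefix values, and storing them all gives (a).

In case (b), a pair takes $\cO(\log\log n)$ bits. We split each sequence into groups of $\Theta(\log n/\log\log n)$ pairs that fit in $\frac12\log n$ bits. The $2f$ prefix values are stored in full at every $\lceil\log n\rceil$th group. At each other group they are stored relative to the last full record. They then take $\cO(\log\log n)$ bits each, and $\cO(1)$ words together. A lookup table of size $o(n)$ handles a prefix of a group. This is $\cO(1)$ words per group on average, and $\cO(n+N)$ in total. Given the packed sequences, these values are computed by lookups and word additions in $\cO(1)$ amortized time per group.

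To produce the packed sequences, we process the levels in $\cO(\sqrt{\log n})$ stages, each spanning $\Theta(\sqrt{\log n})$ bits of the $x$-rank. A stage first computes the order of the points at its top level by counting sort, in $\cO(N)$ time. It packs the relevant bits and the weight of each point into $\cO(\sqrt{\log n})$ bits. It then splits the lists stably, one bit at a time, and extracts the pairs, handling $\Theta(\sqrt{\log n})$ points per table lookup. Each of the $\cO(\log n)$ bits costs $\cO(N/\sqrt{\log n})$ time plus $\cO(1)$ per list, and there are $\cO(N+\log n)$ lists overall.
\end{proof}

With unit weights, two dominance sums give the rank of $y$ in the set $\{y':(x,y')\text{ is a point}\}$. We use this to search in sorted lists indexed by $x$.

Part (b) does not apply to all links, as their weights may be large, and part (a) is too expensive. Let $\tau=\lceil\log^2n\rceil$. A link $(a,b)$ is \emph{wide} if $|\Lambda(a,b)|\ge\tau$, and \emph{narrow} otherwise. Narrow links have weights below $\tau$. Wide links may still be numerous, but they are clustered.

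Partition the positions into \emph{strips} of $\tau$ consecutive positions. For $k\in\{1,2\}$, let $Q_k$ be the set of pairs $(S,q)$ such that some wide link of offset $q$ has its $k$th endpoint in strip $S$.

\begin{lemma}\label{lem:wide}
$|Q_k|=\cO(n\log n/\tau)$ for $k\in\{1,2\}$.
\end{lemma}
\begin{proof}
For a mirror link $(e,e')$, consider the pairs $(e-\ell+1,e'-\ell+1)$ with $\ell\in\Lambda'(e,e')$. They are links with a common offset and consecutive endpoints. We call them the \emph{segment} of $(e,e')$.

By averaging, there is a residue $\rho$ such that only $\cO(n\log n/\tau)$ mirror links have $e\equiv\rho\pmod\tau$. Let $U$ be the union of their segments. If $(a,b)$ is wide, then some $\ell\in\Lambda(a,b)$ satisfies $a+\ell-1\equiv\rho\pmod\tau$. Then $(a+\ell-1,b+\ell-1)$ is a mirror link whose segment contains $(a,b)$. So $U$ contains all wide links.

Split $U$ into maximal sequences of links with a common offset and consecutive endpoints. Each sequence contains a chosen segment, so there are $\cO(n\log n/\tau)$ of them. Their total length is $|U|=\cO(n\log n)$. A sequence of length $m$ contributes at most $m/\tau+2$ pairs to $Q_k$, and the bound follows.
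\end{proof}

\paragraph{Data structure.}
Besides the component of Proposition~\ref{prop:count}, we store the following.
\begin{enumerate}
\item The narrow links, as weighted points, in the data structure of Lemma~\ref{lem:dom}(b).
\item For $k\in\{1,2\}$, the set $Q_k$ in the data structure of Lemma~\ref{lem:dom}(a). The weight of $(S,q)$ is the total weight of the wide links that give rise to it.
\item For $k\in\{1,2\}$ and each strip $S$, the sorted list of offsets $q$ with $(S,q)\in Q_k$, and a table. For $x\in S$ and each $g$, the table holds the total weight of the wide links whose $k$th endpoint is in $S$ and at most $x$, and whose offset is among the first $g$ on the list.
\item For each position $j$, the list of mirror links $(e,j)$ sorted by the \emph{key} $e-\lo$, where $\Lambda'(e,j)=[\lo+1\dd\hi]$.
\end{enumerate}
The lists in items 3 and 4 are searched using Lemma~\ref{lem:dom}(b). By Lemma~\ref{lem:wide}, item 2 takes $\cO(n+|Q_k|\log^2n)=\cO(n\log n)$ space, and the tables take $\cO(n+\tau|Q_k|)=\cO(n\log n)$ space. Items 1 and 4 also take $\cO(n\log n)$ space.

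\paragraph{Efficient preprocessing.}
We enumerate the links and the mirror links with Lemma~\ref{lem:slots}, in $\cO(n\log^{3/2}n+d)$ time. Radix sort yields all the lists, and the tables are two-dimensional prefix sums. The data structures of Lemma~\ref{lem:dom} take $\cO(n\log^{3/2}n)$ time to build.

\paragraph{Query.}
We first find the cut. For $\ell\in\Lambda'(e,j)$, the closest earlier occurrence of $T[j-\ell+1\dd j]$ starts at $e-\ell+1$. Over all mirror links $(e,j)$, this starting position strictly decreases as $\ell$ grows. The cut is $j-\ell^*$, where $\ell^*$ is the largest $\ell$ for which the starting position is at least $i$. We therefore locate the mirror link $(e,j)$ with the smallest key that is at least $i$, and set $\ell^*=\min(\hi,e-i+1)$. If there is no such mirror link, then $\ell^*=0$.

The narrow links contribute one dominance sum to $\Pairs(x,y)$. Let $G_k(z,q)$ be the total weight of the wide links with $k$th endpoint at most $z$ and offset at most $q$. Every link counted by $\Pairs(x,y)$ has offset at most $y-x$. Moreover, a link $(a,b)$ with such an offset and $a<x$ necessarily has $b\le y$. Hence the wide links contribute
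\[G_2(y,y-x)-G_1(x-1,y-x).\]
To evaluate $G_k(z,q)$, we handle the strips before that of $z$ with a dominance sum in item 2. For the strip of $z$, we find the rank of $q$ in its list and read one table entry.

Altogether, we make $\cO(1)$ calls to Lemma~\ref{lem:dom} and Proposition~\ref{prop:count}. With Lemma~\ref{lem:id}, this proves Theorem~\ref{thm:fast}.

\subsection{Reducing the space}

Some texts have $\Omega(n\log n)$ links~\cite{Kos}, so in linear space we cannot store them. Lemma~\ref{lem:slots} takes us from a slot to its link. We need the opposite direction, from a small region of the plane to the slots of its links. This is a function inversion problem.

The next lemma is a version of the trade-off of Hellman~\cite{Hel} and Fiat and Naor~\cite{FN}, with chains in the style of Oechslin~\cite{Oec}. We prove it because we need explicit logarithmic factors. See~\cite{DGYZ,KK} for recent work on inversion.

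\begin{lemma}\label{lem:inv}
Let $t\ge1$ and $\lambda\ge2$ be integers, and let $p\ge8t\lambda$ be a prime that fits in $\cO(1)$ words. Let $\varphi:\Z_p\to\Z_p$ take each value at most $t$ times. There is a data structure of size $\cO((p/\lambda+t\lambda)\log\lambda)$ that, given $y$, lists $\varphi^{-1}(y)$ using $\cO(t\lambda^2\log\lambda)$ evaluations of $\varphi$ and $\cO(t\lambda(\lambda+\log p)\log\lambda)$ further time. In expectation, its construction takes $\cO(p\log\lambda)$ evaluations and $\cO(p\log p)$ further time.
\end{lemma}
\begin{proof}
Let $m=\lfloor p/(8t\lambda)\rfloor$. A \emph{table} is defined by independent uniformly random affine bijections $g_1,\ldots,g_\lambda$ of $\Z_p$. Each $g_h$ maps any two distinct elements to a uniformly random pair of distinct elements. For $k\in[0\dd m-1]$, \emph{chain} $k$ is given by
\[y_{k,0}=k,\qquad x_{k,h}=g_h(y_{k,h-1}),\qquad y_{k,h}=\varphi(x_{k,h})\qquad(1\le h\le\lambda).\]
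A chain is \emph{clean} if no other chain has the same endpoint $y_{k,\lambda}$. The table stores $g_1,\ldots,g_\lambda$ and the sorted pairs $(y_{k,\lambda},k)$ for the clean chains. It \emph{covers} the elements $x_{k,h}$ of these chains.

We claim that a fixed $x$ is covered with probability at least $1/(32t)$. Let $A_{k,h}$ be the event that $x_{k,h}=x$ and chain $k$ is clean. We have $\Pr[x_{k,h}=x]=1/p$. Condition on the whole of chain $k$. The maps $g_1,\ldots,g_\lambda$ remain independent, each with one prescribed value. So another chain that has not yet merged with chain $k$ does so in its next step with probability at most $(t-1)/(p-1)\le t/p$. Hence chain $k$ fails to be clean with probability at most $m\lambda t/p\le1/8$, and $\Pr[A_{k,h}]\ge7/(8p)$.

For $k\ne k'$, the events $A_{k,h}$ and $A_{k',h}$ are disjoint, because the two chains would merge. For $h<h'$, we have $\Pr[A_{k,h}\cap A_{k',h'}]\le1/p^2$, because $x_{k',h'}$ is uniform given $g_1,\ldots,g_{h'-1}$. Put $\mu=m\lambda/p$, so that $1/(16t)\le\mu\le1/8$. By Bonferroni's inequality, $x$ is covered with probability at least $\frac78\mu-\frac12\mu^2\ge\frac12\mu\ge1/(32t)$, as claimed.

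We build $\lceil32t\ln\lambda\rceil$ independent tables. In expectation, at most $p/\lambda$ elements remain uncovered. We repeat the construction until at most $2p/\lambda$ do, which takes at most two attempts in expectation. For the uncovered elements $x$, we store the sorted pairs $(\varphi(x),x)$. The bounds on the size and the construction follow.

Given $y$, we first look it up among the stored pairs $(\varphi(x),x)$. Then, for each table and each $h\in[1\dd\lambda]$, we treat $y$ as the value of a chain after step $h$, perform the remaining steps, and search for the resulting endpoint. If it belongs to a clean chain $k$, we recompute $x_{k,h}$ and output it if $\varphi(x_{k,h})=y$. This finds every covered preimage of $y$, with $\cO(\lambda^2)$ evaluations and $\lambda$ binary searches per table. Duplicates are removed by sorting.
\end{proof}

\paragraph{Data structure.}
We store the components of Theorem~\ref{thm:locus}, Proposition~\ref{prop:count}, and Lemma~\ref{lem:slots}. We add empty slots so that their number becomes a prime $p=\Theta(n\log n)$. Let $t=\lceil\log^2n\rceil$ and $\lambda=\lceil\log^2n\log\log n\rceil$. Then $p\ge 8t\lambda$ for all sufficiently large $n$.

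For each level $\gamma\in[0\dd\lceil\log n\rceil]$, a slot holding the link $(a,b)$ gets the key $(\lfloor a/2^\gamma\rfloor,b,a)$. An empty slot $z$ gets the key $(n+1,0,z)$ and weight $0$. We sort the slots lexicographically by key and divide them into \emph{buckets} of $t$ consecutive slots, the last possibly smaller. For each bucket we keep only its smallest key, in a y-fast trie~\cite{Wil}, and the total weight of the preceding buckets.

Let $\varphi_\gamma$ map a slot to the index of its bucket. It takes each value at most $t$ times. We can evaluate it in $\cO(\sqrt{\log n})$ time, using Lemma~\ref{lem:slots} and an $\cO(\log\log n)$-time predecessor search. We apply Lemma~\ref{lem:inv} to $\varphi_\gamma$.

One level takes $\cO(p/t+(p/\lambda+t\lambda)\log\lambda)=\cO(n/\log n)$ space and $\cO(n\log^2n)$ expected time to build. Over all levels, this is $\cO(n)$ space and $\cO(n\log^3n)$ expected time.

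\paragraph{Query.}
The string $T[j-\ell+1\dd j]$ occurs twice in $T[i\dd j]$ if and only if some leaf below its locus belongs to $[i\dd j-\ell]$. We can test this with Theorems~\ref{thm:locus} and~\ref{thm:succ}, so a binary search over $\ell$ finds the cut in $\cO(\log^{3/2}n)$ time.

To compute $\Pairs(x,y)$, we split $[x\dd y]$ into $\cO(\log n)$ intervals of the form $[u2^\gamma\dd(u+1)2^\gamma-1]$. The links $(a,b)$ with $a$ in such an interval and $b\le y$ are those whose level-$\gamma$ keys lie between $(u,0,0)$ and $(u,y,n)$. Their total weight is thus a difference of two prefix sums in the order of level $\gamma$.

To compute a prefix sum, we find the last bucket whose smallest key does not exceed the bound; if there is none, the sum is $0$. We list the slots of this bucket with Lemma~\ref{lem:inv} and decode them with Lemma~\ref{lem:slots}. We then add the weights of those within the bound to the stored weight of the preceding buckets. The total query time is
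\[\cO\bigl(\log n\cdot t\lambda^2\log\lambda\cdot\sqrt{\log n}\bigr)=\cO\bigl(\log^{7.5}n\,(\log\log n)^3\bigr)=\cO(\log^8n).\]
With Lemma~\ref{lem:id}, this proves Theorem~\ref{thm:small}.

\section{Final Remarks}

Section~\ref{sec:cd} uses the dictionary only through $\C$ and the weights of links. If $\D$ consists of all non-empty substrings of $T$, then $\C(i,j)=\binom{j-i+2}{2}$ and the weight of a link is $\hi-\lo$, so $\D$ need not be stored. Hence the number of distinct substrings of a query fragment can be computed in $\cO(\log n/\log\log n)$ time using $\cO(n\log n)$ space, or in $\cO(\log^8n)$ time using $\cO(n)$ space.

The natural goal for $\CD$ is $\cO(n+d)$ space together with $\cO(\log n/\log\log n)$ query time. Theorem~\ref{thm:fast} achieves this for $d=\Omega(n\log n)$. For smaller dictionaries we achieve each bound separately, and we can neither combine them nor rule this out. We have not optimized the exponent in Theorem~\ref{thm:small}.

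\end{document}
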